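\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\asym}{asym}
\DeclareMathOperator{\diag}{diag}

\title{Identifying Nonparametric Demand without Instruments\\ from Sparse Market--Product Shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Can sparsity of demand shocks replace instruments when the form of demand is unknown? We study random-utility demand with a linear price term and otherwise unrestricted tastes. Under a rank condition on observables, market-level prices and shares identify every own- and cross-price elasticity in markets where at least two products, but not all, have the same shock. We use no instrument, exogenous characteristic or supply model. Prices may depend on the shocks in any way that leaves them some variation of their own. We prove the rank condition for mixed logit with a continuously distributed price coefficient, under moment conditions and for almost all values of two mean coefficients. Identification fails without tied shocks, and it fails whenever price sensitivity is homogeneous. Within mixed logit the whole taste distribution is identified. With bounded tastes, a spike-and-slab posterior is consistent even though its prior ignores price endogeneity.

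\medskip
\noindent\textbf{Keywords:} Demand Estimation, Nonparametric Identification, Sparsity, Slutsky Symmetry, Posterior Consistency

\noindent\textbf{JEL Codes:} C11, C14, C35, L00
\end{abstract}

\section{Introduction}

Markups, merger effects and optimal prices all depend on how market shares respond to prices when demand conditions are held fixed. Those conditions are seen by firms and not by the researcher. Since Berry, Levinsohn and Pakes (1995, BLP), the standard remedy has been instrumental variables. The nonparametric theory is demanding: with $J$ products, Berry and Haile (2014) use $2J$ instruments.

Lu and Shimizu (2025) propose a different restriction. Most products in a market share one shock, and only some deviate from it. Their identification theorems assume a logit model known up to finitely many parameters. The theorems allow fewer than half of the products to deviate, and they are local once there are random coefficients. This leaves the main question open. Instruments are trusted because they identify demand without a parametric form. Does sparsity do the same, or is the logit formula doing the work?

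We show that sparsity identifies demand nonparametrically, and that heterogeneity in price sensitivity is what makes this possible. Theorem~\ref{thm:main} covers every smooth system of substitutes with the two symmetries implied by random utility. Under a rank condition, it identifies which products deviate and the full matrix of price derivatives, market by market. Identification is global, and as many as $J-2$ products may deviate. Table~\ref{tab:compare} compares this with the closest results.

\begin{table}[h]
\centering\footnotesize
\caption{Identification from market-level data}\label{tab:compare}
\begin{tabular}{lllll}
\toprule
 & Demand & Instruments & Deviations & Scope\\
\midrule
Berry and Haile (2014) & nonparametric & $2J$ & unrestricted & global\\
Borusyak et al.\ (2026) & nonparametric & $J$, plus $J$ proxies & unrestricted & global\\
Lu and Shimizu (2025) & parametric mixed logit & none & fewer than $J/2$ & local\\
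Theorem~\ref{thm:main} & nonparametric, linear price term & none & $1$ to $J-2$ & global\\
\bottomrule
\end{tabular}
\end{table}

The argument has two steps. When shocks are tied, prices and shares lie on a surface of lower dimension. Slutsky symmetry singles out directions on this surface along which every shock stays constant, and these directions can be computed from the data. Each tie therefore supplies a price experiment. Next, the mix of marginal consumers changes along these experiments if consumers differ in price sensitivity. Requiring symmetric substitution all along them then pins down the remaining price effects.

Theorem~\ref{thm:rank} shows that the rank condition holds generically, including in the normal random-coefficients model used in practice. Proposition~\ref{prop:fail} shows that neither ties nor heterogeneity can be dropped. Theorem~\ref{thm:taste} recovers the joint distribution of the price coefficient and all product-specific tastes in mixed logit, using only variation in endogenous prices and shocks. Theorem~\ref{thm:post} gives a consistent nonparametric Bayesian estimator.

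Section~\ref{sec:model} sets out the model and the estimator. Section~\ref{sec:id} states the results and discusses price endogeneity. Section~\ref{sec:conc} concludes, and the appendices contain the proofs.

\subsection{Related Literature}

The sparse decomposition of the shocks, and the idea of estimating it with a shrinkage prior, are due to Lu and Shimizu (2025), who build on Donoho and Elad (2003). An earlier version of their paper (Bank of Canada Staff Working Paper 2025-10) states a nonparametric result for the distribution of random coefficients within the logit model. Their current theorems concern a single market, whereas ours use the distribution across markets, so neither set of results contains the other.

Nonparametric work after Berry and Haile (2014) has reduced the need for instruments. Berry and Haile (2024) use micro data. Borusyak, Chen, Hull and Lei (2026) identify price counterfactuals with endogenous characteristics, and Fuertes-Pina (2026) identifies conditional average elasticities through a control function. All three retain instruments for prices. They also allow prices to enter demand more generally than we do. Other alternatives to standard instruments work with a parametric demand model and use cost data (Byrne, Imai, Jain and Sarafidis, 2022) or covariance restrictions (MacKay and Miller, 2025). Fox, Kim, Ryan and Bajari (2012), Wang (2023), and Dunker, Hoderlein and Kaido (2023) identify taste distributions from exogenous variation or instruments. Our use of analytic continuation follows the first two of these papers.

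Several tools are borrowed. The symmetries come from the Williams--Daly--Zachary theorem (McFadden, 1981), and Allen and Rehbeck (2019) use such symmetries for identification with exogenous regressors. Chiappori and Ekeland (1999) study market demand by exterior calculus. Our price experiments are what symplectic geometry calls characteristic directions (McDuff and Salamon, 2017), and our rank condition resembles the observability condition of Hermann and Krener (1977). De Blasi, James and Lau (2010) prove posterior consistency for mixed logit without market shocks. Our consistency proof combines ideas of Wald (1949), Schwarz (1978), and Ghosal and van der Vaart (2001).

\section{Model and Estimation}\label{sec:model}

\subsection{Demand Model}

There are $J\ge3$ inside goods and an outside good, labelled $0$. Markets are independent draws from one population. Market $t$ has prices $p_t\in\mathcal P=(0,\infty)^J$ and unobserved shocks $\xi_t\in\R^J$. Consumer $i$ has utilities
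\begin{equation}\label{eq:utility}
U_{ijt}=\beta_i p_{jt}+\gamma_{ij}+\xi_{jt}+\varepsilon_{ijt},\qquad U_{i0t}=\varepsilon_{i0t}.
\end{equation}
The joint distribution of $(\beta,\gamma,\varepsilon)$ is unknown and is the same in all markets. We condition throughout on non-price characteristics. They may be endogenous, they need not vary, and they may affect this distribution in any way. The vector of inside shares is $s_t=\sigma(p_t,\xi_t)$, and $\sigma_0=1-\one^\top\sigma$. We use only the following properties of $\sigma$.

\begin{assumption}[Demand]\label{as:demand}
The map $\sigma$ is $C^\infty$ on $\mathcal P\times\R^J$, and all $J+1$ shares are positive. The matrices $B=\partial\sigma/\partial p^\top$ and $S=\partial\sigma/\partial\xi^\top$ are symmetric. For $j\ge1$ and every $l\ne j$, including $l=0$, we have $\partial\sigma_l/\partial\xi_j<0$.
\end{assumption}

Given $\beta$, the choice probabilities from \eqref{eq:utility} are the gradient of expected maximum utility, evaluated at $\xi+\beta p$. Under the usual regularity conditions, $S$ and $B$ are therefore weighted averages of Hessians, which gives both symmetries. The sign condition says that all goods are substitutes. It makes $S$ strictly diagonally dominant and hence positive definite, so $\sigma(p,\cdot)$ is injective.

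The \emph{mixed logit} model with taste distribution $F$ on $\R^{1+J}$ is
\begin{equation}\label{eq:ml}
\sigma_j^F(p,\xi)=\int\frac{\exp(\beta p_j+\gamma_j+\xi_j)}{1+\sum_{l}\exp(\beta p_l+\gamma_l+\xi_l)}\,dF(\beta,\gamma).
\end{equation}
Let $\mathcal F$ be the set of $F$ under which $\beta$ has all moments, and $\E e^{z\beta}$ and $\E e^{z\gamma_j}$ are finite for all $z>0$ and all $j$. This class contains normal tastes, bounded tastes and negative lognormal price coefficients. Each $F\in\mathcal F$ satisfies Assumption~\ref{as:demand}, and $\sigma^F(p,\cdot)$ is a bijection onto the open simplex (Berry, 1994). The model of Lu and Shimizu is the case in which $\gamma_{ij}$ is linear in the characteristics of $j$ and all coefficients are normal.

\subsection{Sparse Demand Shocks}

Write $\xi_{jt}=\bar\xi_t+\eta_{jt}$. Call $C_t=\{j:\eta_{jt}=0\}$ the set of \emph{clean} products, and let $K_t=J-|C_t|$ be the number of deviations. We take $C_t$ to be nonempty, since one deviation can always be absorbed into $\bar\xi_t$.

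\begin{assumption}[Shocks and prices]\label{as:shock}
Conditional on $C_t=C$, the vector $\big(p_t,\bar\xi_t,(\eta_{jt})_{j\notin C}\big)$ has a Lebesgue density.
\end{assumption}

The set $C_t$ is unobserved and may depend on prices. The density is unknown and its support may be small. No independence or moment restriction is imposed.

For a vector $\xi$, let $K(\xi)$ be $J$ minus the largest number of equal coordinates of $\xi$. Assumption~\ref{as:shock} implies that, almost surely, the only ties in $\xi_t$ are those within $C_t$. Hence $K(\xi_t)=K_t$.

\subsection{A Bayesian Shrinkage Estimator}\label{sec:bayes}

\paragraph{Likelihood.} In each of $T$ markets we observe $p_t$ and the choices of $N$ consumers. The counts are multinomial with probabilities given by \eqref{eq:ml}.

\paragraph{Prior.} The taste distribution $G$ is supported on a compact box $\mathcal B\subset\R^{1+J}$ with nonempty interior. It has $n$ atoms with prior probability $2^{-n}$. The atoms are independent and uniform on $\mathcal B$, and their weights are uniform on the simplex. Each $\bar\xi_t$ is normal. Each $\eta_{jt}$ is zero with a fixed probability in $(0,1)$ and is normal otherwise. All shocks are independent of each other, of $G$ and of prices.

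\paragraph{Posterior.} We integrate out the shocks and study the posterior of $G$. The prior treats prices as exogenous. The data need not obey this restriction.

\section{Identification and Price Endogeneity}\label{sec:id}

\subsection{Identification under sparsity}

\paragraph{Simple logit.} In the logit model $\log(s_j/s_0)=\beta p_j+\xi_j$, two clean products with different prices reveal $\beta$. That conclusion depends on the functional form. Let $\bar s=1-s_0$. For any $\varrho\in(0,1)$, the same data satisfy
\[
\log(s_j/s_0)=(1-\varrho)\beta p_j+\varrho\log(s_j/\bar s)+\big[(1-\varrho)\xi_j+\varrho\log(\bar s/s_0)\big].
\]
This is a nested logit model. Its shocks, in brackets, have the same ties, but its elasticities differ. So ties alone cannot be enough.

\paragraph{General demand.} Fix a clean set $C$ and drop the market subscript. Divide the products into $k=J-|C|+1$ groups: the group $c$ of clean products, and one singleton for each other product. Let $M$ be the $J\times k$ membership matrix. Then $\xi=M\theta$ for a vector of group shocks $\theta\in\R^k$, and $y=M^\top s$ is the vector of group shares.

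The matrix $H=\partial y/\partial\theta^\top=M^\top SM$ is positive definite. Hence $(p,\theta)\mapsto(p,y)$ is a diffeomorphism onto an open set, on which we can write $s=\varphi(p,y)$ and $\theta=\theta(p,y)$. With subscripts denoting Jacobians,
\begin{equation}\label{eq:jac}
\varphi_y=SMH^{-1},\quad \varphi_p=B-\varphi_yM^\top B,\quad \theta_y=H^{-1},\quad\theta_p=-H^{-1}M^\top B.
\end{equation}
In particular,
\begin{equation}\label{eq:B}
B=\varphi_p-\varphi_y\theta_y^{-1}\theta_p .
\end{equation}
Markets with clean set $C$ trace out $\varphi$. By \eqref{eq:B}, it remains to find the Jacobian $D\theta=(\theta_p,\theta_y)$ up to a scalar multiple.

\paragraph{Ties supply price experiments.} For $j\in C$ define $u_j=e_j-M\varphi_y^\top e_j$, where $e_j$ is a unit vector. Since $M^\top\varphi_y=I$, these vectors span the null space of $\varphi_y^\top$, which has dimension $J-k=|C|-1$. By \eqref{eq:jac} and the symmetry of $B$,
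\begin{equation}\label{eq:exp}
\varphi_p^\top u_j=B^\top u_j-B^\top M\varphi_y^\top u_j=Bu_j .
\end{equation}
The left side is observable. The right side is the causal effect on all shares of moving prices in direction $u_j$. Let $Y_j$ be the vector field on $(p,y)$-space with components $(u_j,\,M^\top\varphi_p^\top u_j)$. Equations \eqref{eq:jac} and \eqref{eq:exp} give
\begin{equation}\label{eq:Ytheta}
Y_j\theta=0 .
\end{equation}
Markets on one integral curve of $Y_j$ thus have different prices and identical shocks.

\paragraph{The remaining price effects.} The second symmetry makes $\theta_y=H^{-1}$ symmetric all along these curves. To differentiate this restriction, set $V^{0}_{aj}=\partial/\partial y_a$ and $V^{n+1}_{aj}=[Y_j,V^n_{aj}]$, where $[Y,V]=YV-VY$. If a function $\psi$ satisfies $Y_j\psi=0$, induction gives
\begin{equation}\label{eq:bracket}
V^n_{aj}\psi=Y_j^n(\partial\psi/\partial y_a).
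\end{equation}
So at each point, $\Theta=D\theta$ solves the following linear system in a $k\times(J+k)$ matrix $\Theta$ with rows $\Theta_a$:
\begin{equation}\label{eq:system}
\Theta Y_j=0,\qquad \Theta_aV^n_{a'j}=\Theta_{a'}V^n_{aj}\qquad\text{for all }j\in C,\ n\ge0\text{ and groups }a,a'.
\end{equation}
Its coefficients are polynomials in the derivatives of $\varphi$.

We say that the \emph{rank condition} holds in market $t$ if the solutions of \eqref{eq:system}, at $(p_t,y_t)$ and with $C=C_t$, form a one-dimensional space. Finitely many equations then suffice, and substituting any nonzero solution into \eqref{eq:B} gives $B$. The condition can hold only if $1\le K_t\le J-2$.

\begin{theorem}[Nonparametric demand with sparse shocks]\label{thm:main}
Let Assumptions~\ref{as:demand} and~\ref{as:shock} hold. Let $\tilde\sigma$ be any demand system satisfying Assumption~\ref{as:demand}, and let $\tilde\xi_t$ be any shocks with $s_t=\tilde\sigma(p_t,\tilde\xi_t)$ almost surely. Then the following hold almost surely.
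\begin{enumerate}
\item[(a)] If $\tilde\xi_{jt}=\tilde\xi_{lt}$ with $j\ne l$, then $j,l\in C_t$. Hence $K(\tilde\xi_t)\ge K_t$, with equality only if $\tilde\xi_t$ is constant on $C_t$.
\item[(b)] If $K(\tilde\xi_t)=K_t$ and the rank condition holds in market $t$, then
\[
\frac{\partial\tilde\sigma}{\partial p^\top}(p_t,\tilde\xi_t)=\frac{\partial\sigma}{\partial p^\top}(p_t,\xi_t).
\]
\end{enumerate}
Consequently, among all models satisfying the two assumptions, the distribution of $(p_t,s_t)$ identifies the ties among the shocks. It also identifies all price elasticities in almost every market where the rank condition holds.
\end{theorem}

\begin{remark}
Without the rank condition, \eqref{eq:exp} still identifies $B$ on a subspace of dimension $J-K_t-1$. With it, finite price counterfactuals follow by integrating $ds=B\,dp$ along paths that stay in an open part of the support where the condition holds.
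\end{remark}

\paragraph{When the rank condition holds.} Let $x\in\R^J$ have distinct coordinates. One may think of it as a product characteristic such as horsepower. For $(\beta,\gamma)\sim F$, let $F_{b,\tau}$ be the law of $(\beta+b,\gamma+\tau x)$. This shifts the mean coefficients on price and on $x$, and leaves the shape of $F$ unchanged.

\begin{theorem}[The rank condition is generic]\label{thm:rank}
Take any $F\in\mathcal F$ under which $\beta$ has infinite support. For Lebesgue almost every $(b,\tau)\in\R^2$, the following hold for each $C$ with $2\le|C|\le J-1$.
\begin{enumerate}
\item[(a)] The mixed logit model $\sigma^{F_{b,\tau}}$ satisfies the rank condition at almost every $(p,\theta)$.
\item[(b)] For any $\sigma$ satisfying Assumption~\ref{as:demand}, the same is true of $(1-\lambda)\sigma+\lambda\sigma^{F_{b,\tau}}$ for almost every $\lambda\in(0,1)$.
\end{enumerate}
\end{theorem}

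Part (a) applies to the normal specification of Lu and Shimizu whenever the price coefficient has positive variance and one characteristic takes distinct values. For almost all mean coefficients, the elasticities in markets with $1\le K_t\le J-2$ are then identified against every alternative in Theorem~\ref{thm:main}, logit or not. Part (b) says that any demand system satisfies the condition after an arbitrarily small group of heterogeneous consumers is added.

\begin{proposition}[Ties and heterogeneity are necessary]\label{prop:fail}
Let Assumptions~\ref{as:demand} and~\ref{as:shock} hold. Suppose that either
\begin{enumerate}
\item[(i)] $K_t=J-1$ almost surely, or
\item[(ii)] $\sigma(p,\xi)=\chi(\xi+\beta p)$ for a function $\chi$ and a constant $\beta\neq0$.
\end{enumerate}
Then another model satisfying both assumptions generates the same data and has different price derivatives in every market.
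\end{proposition}

In case (ii) we have $B=\beta S$, so $M^\top Bu_j=0$. The experiments then leave all group shares unchanged, and the higher-order equations in \eqref{eq:system} lose their force.

\paragraph{Random coefficients model.} If demand is known to be mixed logit, identification extends beyond the support of the data. For $G\in\mathcal F$, let $\xi_t^G$ solve $\sigma^G(p_t,\xi^G_t)=s_t$.

\begin{theorem}[The taste distribution]\label{thm:taste}
Let $\sigma=\sigma^F$ with $F\in\mathcal F$ and $F(\beta=0)=0$, and let Assumption~\ref{as:shock} hold. Take any $G\in\mathcal F$. Suppose that, on an event of positive probability, the rank condition holds and $K(\xi^G_t)\le K_t$. Then there is a constant $\mu\in\R^J$ such that $G$ is the law of $(\beta,\gamma-\mu)$ under $F$, and $\xi_t^G=\xi_t+\mu$.
\end{theorem}

The vector $\mu$ only moves product fixed effects between tastes and shocks, and it affects no price counterfactual. A positive fraction of markets with one tie and the rank condition therefore identifies demand in all markets. This includes markets in which no two shocks are equal.

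\subsection{Comparison with BLP and Price Endogeneity}

BLP needs a cost shifter that is observed and is uncorrelated with $\xi_t$. Assumption~\ref{as:shock} needs only that costs vary. Suppose the firms' first-order conditions can be written as $mc_t=p_t-m(p_t,\xi_t)$ for a smooth markup function $m$, as under Bertrand competition with negative definite $B$. Suppose also that $(mc_t,\theta_t)$ has a density given $C_t$. The smooth map $(p,\theta)\mapsto(mc,\theta)$ sends null sets to null sets, so $(p_t,\theta_t)$ has a density as well.

Costs may be unobserved and strongly correlated with the demand shocks, and the researcher need not know $m$ or how equilibria are selected. The reason is that Theorem~\ref{thm:main} uses only the surface on which the data lie. Endogeneity changes how the data are distributed over that surface, but it does not move the surface.

\subsection{Posterior Consistency}

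For a taste distribution $G$, let $\xi^G(p,s)$ be the inverse demand function. The share counterfactual at prices $p'$ is $\sigma^G(p',\xi^G(p,s))$.

\begin{theorem}[Consistency under price endogeneity]\label{thm:post}
Let $\sigma=\sigma^F$, where $F$ is supported on $\mathcal B$ and $F(\beta=0)=0$. Let Assumption~\ref{as:shock} hold, with $(p_t,\xi_t)$ confined to a compact subset of $\mathcal P\times\R^J$. Suppose the rank condition holds with positive probability. Let $\mathcal E$ be the set of distributions on $\mathcal B$ obtained from $F$ by translating $\gamma$.

If $N\to\infty$ and $T/(\log N)^{J+1}\to\infty$, then the posterior of Section~\ref{sec:bayes} gives every weakly open set containing $\mathcal E$ a mass that tends to one in probability. In particular, it is consistent for price elasticities and share counterfactuals, uniformly over compact sets of prices and interior shares.
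\end{theorem}

Each tie that $G$ reproduces multiplies its marginal likelihood by a factor of order $\sqrt N$. The mistaken assumption that shocks are independent of prices costs only a bounded factor per market. The posterior therefore selects the distributions that reproduce the most ties, and by Theorems~\ref{thm:main} and~\ref{thm:taste} these are the members of $\mathcal E$.

\section{Conclusion}\label{sec:conc}

Sparse shocks can replace instruments without a parametric model of demand. One tie per market is enough, provided the rank condition holds, and the condition holds generically when consumers differ in price sensitivity. With homogeneous price sensitivity, the full matrix of elasticities obtained from sparsity rests on functional form.

The results require exact ties, continuously distributed prices and a linear price term. Theorem~\ref{thm:rank}(a) leaves out a null set of mean coefficients, as well as price coefficients with finite support. Theorem~\ref{thm:post} gives consistency for a spike-and-slab prior. It does not cover the horseshoe prior, rates of convergence or the coverage of credible sets.

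\section*{References}
{\small\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Allen, R., and J. Rehbeck (2019). Identification with additively separable heterogeneity. \emph{Econometrica} 87.
\item Berry, S. (1994). Estimating discrete-choice models of product differentiation. \emph{RAND Journal of Economics} 25.
\item Berry, S., and P. Haile (2014). Identification in differentiated products markets using market level data. \emph{Econometrica} 82.
\item Berry, S., and P. Haile (2024). Nonparametric identification of differentiated products demand using micro data. \emph{Econometrica} 92.
\item Berry, S., J. Levinsohn, and A. Pakes (1995). Automobile prices in market equilibrium. \emph{Econometrica} 63.
\item Borusyak, K., J. Chen, P. Hull, and L. Lei (2026). Nonparametric identification of demand without exogenous product characteristics. arXiv:2512.23211.
\item Byrne, D., S. Imai, N. Jain, and V. Sarafidis (2022). Instrument-free identification and estimation of differentiated products models using cost data. \emph{Journal of Econometrics} 228.
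\item Chiappori, P.-A., and I. Ekeland (1999). Aggregation and market demand: An exterior differential calculus viewpoint. \emph{Econometrica} 67.
\item De Blasi, P., L. James, and J. Lau (2010). Bayesian nonparametric estimation and consistency of mixed multinomial logit choice models. \emph{Bernoulli} 16.
\item Donoho, D., and M. Elad (2003). Optimally sparse representation in general (nonorthogonal) dictionaries via $\ell^1$ minimization. \emph{PNAS} 100.
\item Dunker, F., S. Hoderlein, and H. Kaido (2023). Nonparametric identification of random coefficients in aggregate demand models for differentiated products. \emph{Econometrics Journal} 26.
\item Fox, J., K. Kim, S. Ryan, and P. Bajari (2012). The random coefficients logit model is identified. \emph{Journal of Econometrics} 166.
\item Fuertes-Pina, J. (2026). Nonparametric identification and estimation of demand price elasticities under endogeneity. arXiv:2612.32651.
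\item Ghosal, S., and A. van der Vaart (2001). Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. \emph{Annals of Statistics} 29.
\item Hermann, R., and A. Krener (1977). Nonlinear controllability and observability. \emph{IEEE Transactions on Automatic Control} 22.
\item Lu, Z., and K. Shimizu (2025). Estimating discrete choice demand models with sparse market--product shocks. arXiv:2501.02381, revised version.
\item MacKay, A., and N. Miller (2025). Estimating models of supply and demand: Instruments and covariance restrictions. \emph{AEJ: Microeconomics} 17.
\item McDuff, D., and D. Salamon (2017). \emph{Introduction to Symplectic Topology}, 3rd ed. Oxford University Press.
\item McFadden, D. (1981). Econometric models of probabilistic choice. In \emph{Structural Analysis of Discrete Data with Econometric Applications}. MIT Press.
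\item Schwarz, G. (1978). Estimating the dimension of a model. \emph{Annals of Statistics} 6.
\item Wald, A. (1949). Note on the consistency of the maximum likelihood estimate. \emph{Annals of Mathematical Statistics} 20.
\item Wang, A. (2023). Sieve BLP: A semi-nonparametric model of demand for differentiated products. \emph{Journal of Econometrics} 235.
\end{list}}

\appendix
\section{Identification Proofs}

We use three standard facts.
\begin{itemize}
\item A smooth function that vanishes on a set vanishes with all its derivatives at every Lebesgue density point of that set. Otherwise its lowest Taylor term would make it nonzero on a cone near the point.
\item A real-analytic function on a connected open set is either identically zero or nonzero almost everywhere.
\item A signed measure is zero if its Laplace transform converges absolutely and vanishes on an open set.
\end{itemize}
We write $\asym X=X-X^\top$, and $A$ for the set of inside products outside $C$.

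\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{A maximum principle.} For $j\ge1$ and $l\ne j$, put $m_{jl}=m_{lj}=-\partial\sigma_l/\partial\xi_j>0$. For $u\in\R^J$ set $u_0=0$ and define
\[
(Lu)_j=\sum_{l\in\{0,\dots,J\}\setminus\{j\}}m_{jl}(u_j-u_l),\qquad j=0,\dots,J .
\]
Shares sum to one, so $(Lu)_j=(Su)_j$ for $j\ge1$ and $(Lu)_0=-\one^\top Su$. If $u\ne0$, then $Lu$ is strictly positive at every maximizer of $(u_0,\dots,u_J)$ and strictly negative at every minimizer. The same holds for the operator $\tilde L$ built from $\tilde\sigma$.

\paragraph{Part (a).} Fix a clean set $C$ of positive probability and a pair $j\ne l$. Build $\tilde M$, $\tilde H$ and $\tilde\varphi$ from $\tilde\sigma$, using $\{j,l\}$ as the clean set. Let $\Omega$ be the set of $(p,y)$ at which both sides of
\[
\varphi(p,y)=\tilde\varphi\big(p,\tilde M^\top\varphi(p,y)\big)
\]
are defined and equal. On the event $\{C_t=C,\ \tilde\xi_{jt}=\tilde\xi_{lt}\}$, the point $(p_t,y_t)$ lies in $\Omega$. It has a density given $C_t=C$, so it is almost surely a density point of $\Omega$. Differentiating in $y$ at such a point gives $\varphi_y=\tilde\varphi_y\tilde M^\top\varphi_y$.

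Let $u=\tilde S^{-1}(e_j-e_l)$. Then $\tilde\varphi_y^\top u=\tilde H^{-1}\tilde M^\top(e_j-e_l)=0$. Hence $\varphi_y^\top u=0$, which means $M^\top Su=0$. So $Lu$ vanishes at every index outside $C$, including $0$.

On the other hand, $\tilde Lu$ is positive only at $j$ and negative only at $l$. Thus $j$ maximizes $u$ and $l$ minimizes it. It follows that $(Lu)_j>0>(Lu)_l$, so $j,l\in C$. There are finitely many choices of $(C,j,l)$, and (a) follows.

\paragraph{Part (b).} By (a), $\tilde\xi_t$ is constant on $C_t$. Fix $C$, and now build $\tilde\varphi$ and $\tilde\theta$ from $\tilde\sigma$ with clean set $C$. On the event in question, $(p_t,y_t)$ is almost surely a density point of $\{\varphi=\tilde\varphi\}$. All derivatives of $\varphi$ and $\tilde\varphi$ agree there, so the two models yield the same system \eqref{eq:system}.

The derivation of \eqref{eq:system} used only Assumption~\ref{as:demand}, so both $D\theta$ and $D\tilde\theta$ solve it. The rank condition gives
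\begin{equation}\label{eq:prop}
D\tilde\theta=\lambda D\theta ,
\end{equation}
and $\lambda\ne0$ because $\tilde\theta_y$ is invertible. Formula \eqref{eq:B} then gives $\tilde B=B$.

For the final claim, take two models that satisfy both assumptions and generate the same distribution of $(p_t,s_t)$. By injectivity, each model's shocks are a function of $(p_t,s_t)$. Applying (a) in both directions shows that the ties agree almost surely, and then (b) applies. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:rank}}

Fix $C$ with $2\le|C|\le J-1$, so that $k\ge2$. Label the products so that product $1$ has the largest value of $x$ in $C$ and product $2$ is another member of $C$.

\paragraph{Step 1: a smaller linear system.} This step holds for any $\sigma$ satisfying Assumption~\ref{as:demand}. Use coordinates $(p,\theta)$. By \eqref{eq:jac} and \eqref{eq:Ytheta}, $Y=Y_2$ is the price derivative in the direction
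\[
u=e_2-Mz,\qquad z=H^{-1}M^\top Se_2 .
\]
Row $a$ of $M^\top S$ is $(\partial\sigma/\partial\theta_a)^\top$. Its Jacobian in $p$ is $\partial B/\partial\theta_a$, which is symmetric. Since $\mathcal P$ is convex, there is a smooth $R(p,\theta)\in\R^k$ with $\partial R/\partial p^\top=M^\top S$.

Every $Y_j$ annihilates $\theta$ and $R$. The Jacobian of $(\theta,R)$ has rank $2k$, and the $Y_j$ span a space of dimension $J-k$, which is therefore its kernel. So at a given point, each $\Theta$ with $\Theta Y_j=0$ for all $j\in C$ is the Jacobian of $P\theta+QR$ for unique constant $k\times k$ matrices $P,Q$.

By \eqref{eq:bracket}, the equations of \eqref{eq:system} with $j=2$ say that all $Y$-derivatives of $\asym\{(P+QR_\theta)H^{-1}\}$ vanish at the point. Let $\Gamma$ be $R_\theta$ minus its value at the point, and absorb that value into $P$. Multiply on both sides by $H$, and write $H^{(n)}=Y^nH$ and $\Gamma^{(n)}=Y^n\Gamma$. The equations become
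\begin{equation}\label{eq:PQ}
\asym\Big\{H^{(n)}P+\sum_{m=1}^n\binom nm H^{(n-m)}Q\,\Gamma^{(m)}\Big\}=0,\qquad n\ge0 .
\end{equation}
Symmetry of $S$ gives
\begin{equation}\label{eq:first}
\Gamma^{(1)}=\sum_lu_l\frac{\partial H}{\partial\xi_l},\qquad H^{(1)}=\sum_lu_l\frac{\partial H}{\partial p_l}.
\end{equation}
In particular, every $\Gamma^{(n)}$ with $n\ge1$ is symmetric.

The pair $(P,Q)=(I,0)$ solves \eqref{eq:PQ}. The rank condition therefore holds wherever \eqref{eq:PQ} has a nonzero minor of order $2k^2-1$. Each minor is a polynomial in the derivatives of $\sigma$ and in $1/\det H$.

\paragraph{Step 2: one point suffices.} Now take $\sigma=\sigma^{F_{b,\tau}}$. All expectations are under $F$. Put $w_j=\exp(\xi_j+\tau x_j+bp_j)$. A consumer of type $(\beta,\gamma)$ has choice probabilities
\[
\varsigma_j=\frac{w_je^{\gamma_j+\beta p_j}}{1+\sum_lw_le^{\gamma_l+\beta p_l}} .
\]
On functions of $\varsigma$, the derivative $\partial/\partial p_j$ acts as $(\beta+b)\,\partial/\partial\xi_j$. So each minor is a polynomial in $b$, in $1/\det H$, and in expectations $\E[\beta^nq(\varsigma)]$ with $q$ a polynomial. These expectations are analytic in $\log w$, because $\varsigma$ is holomorphic and uniformly bounded on $|\operatorname{Im}\log w_j|<\pi/4$.

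For fixed $p$, each minor is thus analytic in $(\theta,b,\tau)$. By Fubini's theorem, (a) will follow if for almost every $p$ some minor is nonzero at \emph{one} value of $(\theta,b,\tau)$.

For any $b$ and $\tau$, we can choose $\theta$ so that $w_1$ and $(w_a)_{a\in A}$ take prescribed positive values. We hold those values fixed and let $\tau\to\infty$. Then $w_j\to0$ for all $j\in C\setminus\{1\}$. The vector $M^\top\varsigma$ converges to the choice probabilities $\pi\in\R^k$ of a market containing only product $1$ and the products in $A$. Put
\[
\epsilon=w_2,\qquad \rho=e^{\gamma_2}(1-\one^\top\pi).
\]
Then $\varsigma_2/\epsilon\to\rho e^{\beta p_2}$ and $\varsigma_2/\epsilon\le e^{\gamma_2+\beta p_2}$. Neither $\pi$ nor $\rho$ depends on $b$.

\paragraph{Step 3: choice of the fixed weights.} We show that for almost every $p$, the weights $w_1$ and $(w_a)_{a\in A}$ can be chosen so that
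\begin{equation}\label{eq:indep}
\beta^d\,\E[\rho\pi^m\mid\beta],\quad d\in\{0,1\},\ m\in\mathbb N_0^k,\ |m|\le2,\quad\text{are linearly independent in }L^2 .
\end{equation}
Here the multi-index $m$ runs over product $1$ and the products in $A$.

Divide each function by $w^m$ and let these weights tend to zero. By dominated convergence, the limits in $L^2$ are
\[
\beta^de^{\beta\,m\cdot p}v_m(\beta),\qquad v_m(\beta)=\E[e^{\gamma_2+m\cdot\gamma}\mid\beta]>0 .
\]
Their Gram determinant is analytic in $p\in\mathcal P$. It suffices to show that it is not identically zero.

Suppose it is, and let $n$ be the number of functions. Then for almost every $n$-tuple of independent draws $\beta_1,\dots,\beta_n$, the determinant of the $n\times n$ matrix of function values vanishes for all rational $p$, and hence for all $p$. Since $\beta$ has infinite support, there is such a tuple with distinct entries.

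Take $p=\lambda p^0$, where the numbers $m\cdot p^0$ are distinct. Expand the determinant along the pairs of rows that share the same $m$. Each term assigns a pair of columns $\{l,l'\}$ to each $m$, and equals
\[
\pm\prod_m(\beta_{l'}-\beta_l)\,v_m(\beta_l)\,v_m(\beta_{l'})\,e^{\lambda(m\cdot p^0)(\beta_l+\beta_{l'})}\neq0 .
\]
By the rearrangement inequality, exactly one assignment has the largest exponent. So the determinant is nonzero for large $\lambda$, a contradiction. From now on, fix $p$ and weights that satisfy \eqref{eq:indep}.

\paragraph{Step 4: the limit as $\tau\to\infty$.} Define the symmetric matrices
\[
h(\pi)=\diag\pi-\pi\pi^\top,\qquad \dot h(\pi)=\diag(e_c-\pi)-(e_c-\pi)\pi^\top-\pi(e_c-\pi)^\top .
\]
Then $H=\E h(M^\top\varsigma)$ converges to $H_0=\E h(\pi)$, which is positive definite. Also $\partial(M^\top\varsigma)/\partial\xi_2=\varsigma_2(e_c-M^\top\varsigma)$, so
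\[
\frac{\partial h(M^\top\varsigma)}{\partial\xi_2}=\varsigma_2\,\dot h(M^\top\varsigma),\qquad z=H^{-1}\E[\varsigma_2(e_c-M^\top\varsigma)] .
\]
Let $h_a$ be the matrix polynomial with $\partial h(M^\top\varsigma)/\partial\theta_a=h_a(M^\top\varsigma)$. Equation \eqref{eq:first} reads
\[
\Gamma^{(1)}=\E[\varsigma_2\dot h]-\sum_az_a\E[h_a],\qquad H^{(1)}=\E[(\beta+b)\varsigma_2\dot h]-\sum_az_a\E[(\beta+b)h_a].
\]

Say that a polynomial of the kind described in Step 2 has \emph{order $r$} if each of its terms contains at least $r$ factors $\varsigma_2$, counted over all the expectations in the term. Such an expression is $O(\epsilon^r)$, and price derivatives do not lower the order. The quantities $z$, $\Gamma^{(1)}$ and $H^{(1)}$ have order one, and $Y-\partial/\partial p_2$ has coefficients of order one. Up to terms of order two, $Y$ therefore acts on a term of order one by inserting a factor $\beta+b$ next to $\varsigma_2$.

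To record the resulting limits, define
\begin{align*}
\Phi(\beta,\pi)&=\beta\dot h(\pi)-\sum_a\big[H_0^{-1}(e_c-\pi)\big]_a\,\E[\beta h_a(\pi)], & f(t)&=\E\big[\rho e^{\beta(p_2+t)}\Phi(\beta,\pi)\big],\\
\Psi(\pi)&=\dot h(\pi)-\sum_a\big[H_0^{-1}(e_c-\pi)\big]_a\,\E[h_a(\pi)], & g(t)&=\E\big[\rho e^{\beta(p_2+t)}\Psi(\pi)\big].
\end{align*}
The expectations inside $\Phi$ and $\Psi$ are constants. The functions $f$ and $g$ are symmetric, analytic for $t>-p_2$, and do not depend on $b$. Put
\[
\bar\Gamma(t)=\int_0^te^{br}g(r)\,dr,\qquad \bar H(t)=\int_0^te^{br}f(r)\,dr+b\,\bar\Gamma(t).
\]
Dominated convergence gives, for every $n\ge1$,
\begin{equation}\label{eq:limits}
\Gamma^{(n)}/\epsilon\to\frac{d^n\bar\Gamma}{dt^n}(0),\qquad H^{(n)}/\epsilon\to\frac{d^n\bar H}{dt^n}(0).
\end{equation}

Fix $b$, and suppose that for every $\tau$ the system \eqref{eq:PQ} has a solution that is not a multiple of $(I,0)$. Subtract a multiple of $(I,0)$ so that $P$ has trace zero. Write $Q=H^{-1}(Z+\lambda I)$, where $Z$ has trace zero, and normalize so that $|P|+|Z|+|\epsilon\lambda|=1$.

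For $n\ge1$, the term $m=n$ of \eqref{eq:PQ} is $(Z+\lambda I)\Gamma^{(n)}$. Its part $\lambda\Gamma^{(n)}$ is symmetric and drops out. Divide by $\epsilon$, and pass to a subsequence along which $(P,Z,\epsilon\lambda)$ converges to a limit $(P,Z,\nu)\ne0$. By \eqref{eq:limits} and Leibniz's rule, all derivatives at $t=0$ of the left side below vanish. By analyticity,
\begin{equation}\label{eq:limit}
\asym\big\{\bar H(t)P+Z\bar\Gamma(t)+\nu\,\bar H(t)H_0^{-1}\bar\Gamma(t)\big\}=0\qquad\text{for all }t\ge0 .
\end{equation}
It remains to find one $b$ for which this is impossible.

\paragraph{Step 5: $\nu=0$ is impossible for every $b$.} Suppose $\nu=0$. Differentiating \eqref{eq:limit} gives $\asym\{(f+bg)P+Zg\}=0$. Uniqueness of Laplace transforms gives
\[
\E\big[\rho\,\asym\{(\Phi+b\Psi)P+Z\Psi\}\mid\beta\big]=0 .
\]
By \eqref{eq:indep}, $\asym\{(\Phi+b\Psi)P+Z\Psi\}$ is the zero polynomial in $(\beta,\pi)$.

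The coefficient of $\beta$ is $\asym\{\dot h(\pi)P\}$, and the quadratic part of $\dot h$ is $2\pi\pi^\top$. So $\pi\pi^\top P$ is symmetric for every $\pi\in\R^k$. Every vector is then an eigenvector of $P^\top$, so $P$ is a multiple of $I$. Its trace is zero, so $P=0$. The quadratic part of what remains shows that $Z\pi\pi^\top$ is always symmetric, so $Z=0$ in the same way. This contradicts $(P,Z,\nu)\ne0$.

\paragraph{Step 6: $\nu\ne0$ is impossible for some $b$.} Let $\mathcal V$ be the space of $k\times k$ matrix functions on $[0,1]$ whose entries are linear combinations of the entries of $f$ and $g$. It is finite-dimensional, consists of analytic functions, and does not depend on $b$. Define
\[
\kappa(t,r)=\asym\big\{f(t)H_0^{-1}g(r)+f(r)H_0^{-1}g(t)\big\}.
\]
The matrix $\bar\Gamma H_0^{-1}\bar\Gamma$ is symmetric, so the term $b\bar\Gamma$ in $\bar H$ drops out of the last term of \eqref{eq:limit}. If $\nu\ne0$, differentiating \eqref{eq:limit} and dividing by $e^{bt}$ shows that
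\begin{equation}\label{eq:inV}
t\longmapsto\int_0^t\psi(r)\,\kappa(t,r)\,dr\quad\text{belongs to }\mathcal V
\end{equation}
for $\psi(r)=e^{br}$.

Suppose this holds for every $b$. The exponentials span a dense subspace of $C[0,1]$ and $\mathcal V$ is closed, so \eqref{eq:inV} holds for every continuous $\psi$. If $\psi$ vanishes on $[0,1/2]$, the function in \eqref{eq:inV} vanishes there too, and hence on all of $[0,1]$ by analyticity. It follows that $\kappa(t,r)=0$ for $1/2<r<t<1$.

Let $(\beta',\pi',\rho')$ be an independent copy of $(\beta,\pi,\rho)$. Uniqueness of two-dimensional Laplace transforms gives
\[
\E\Big[\rho\rho'\asym\big\{\Phi(\beta,\pi)H_0^{-1}\Psi(\pi')+\Phi(\beta',\pi')H_0^{-1}\Psi(\pi)\big\}\,\Big|\,\beta,\beta'\Big]=0 .
\]
Tensor products of the linearly independent functions in \eqref{eq:indep} are linearly independent. So the polynomial multiplying $\rho\rho'$ is identically zero. But the part of its $\beta$-coefficient that is quadratic in both $\pi$ and $\pi'$ equals
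\[
4\,(\pi^\top H_0^{-1}\pi')\,\asym\{\pi\pi'^\top\},
\]
which is not zero because $k\ge2$. This is a contradiction.

Hence there is a $b$ for which \eqref{eq:limit} has no nonzero solution with $P$ and $Z$ of trace zero. For this $b$ and some $\tau$, the system \eqref{eq:PQ} has rank $2k^2-1$. By Step 2, this proves (a).

\paragraph{Part (b).} The mixture satisfies Assumption~\ref{as:demand}. At a fixed $(p,\theta)$, each minor of \eqref{eq:PQ} is a rational function of $\lambda$ with no pole in $[0,1]$. By the proof of (a), at almost every $(p,\theta)$ one minor of order $2k^2-1$ is nonzero at $\lambda=1$. That minor has finitely many zeros in $\lambda$, and Fubini's theorem completes the proof. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:fail}}

In case (i), take $b\ne0$ and set $\tilde\sigma(p,\xi)=\sigma(p,\xi+bp)$ and $\tilde\xi_t=\xi_t-bp_t$. The pair $(p_t,\tilde\xi_t)$ has a density, so both assumptions hold. The data are unchanged, and $\tilde B=B+bS\ne B$.

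In case (ii), take $\kappa>0$. Since $S\one$ has positive entries and shares are bounded, the map $\Lambda(v)=v+\kappa(\one^\top\chi(v))\one$ is a diffeomorphism of $\R^J$. Set
\[
\tilde\sigma(p,\xi)=\chi\big(\Lambda^{-1}(\xi+\beta p)\big),\qquad\tilde\xi_t=\xi_t+\kappa(\one^\top s_t)\one .
\]
The data are unchanged. Only $\bar\xi_t$ has been altered, by a smooth invertible change of variables, so Assumption~\ref{as:shock} holds. Moreover,
\[
\tilde S=S-\frac{\kappa\,S\one\one^\top S}{1+\kappa\one^\top S\one},\qquad\tilde B=\beta\tilde S\ne B .
\]
The matrix $\tilde S$ is symmetric, has negative off-diagonal entries, and has positive row sums $S\one/(1+\kappa\one^\top S\one)$. So Assumption~\ref{as:demand} holds. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:taste}}

Fix a set $C$ such that, with positive probability, $C_t=C$, the rank condition holds and $K(\xi_t^G)\le K_t$. Then $k\ge2$ and $A$ is nonempty. Put $\omega_c=\sum_{j\in C}e^{\gamma_j+\beta p_j}$ and $\omega_a=e^{\gamma_a+\beta p_a}$ for $a\in A$. The group shares are
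\[
y^F_a(p,\theta)=\E_F\Big[\frac{e^{\theta_a}\omega_a}{1+\sum_{a'}e^{\theta_{a'}}\omega_{a'}}\Big].
\]

\paragraph{The group shocks differ by a constant.} Define $\Lambda(p,\theta)$ by $y^G(p,\Lambda)=y^F(p,\theta)$. This map is smooth, and both $\Lambda$ and $\Lambda_p$ are analytic in $\theta\in\R^k$, as in Step 2 above. By \eqref{eq:prop}, there is a set of $(p,\theta)$ of positive measure on which $\Lambda_p=0$ and $\Lambda_\theta$ is a multiple of $I$. By Fubini's theorem and analyticity, both statements hold for \emph{all} $\theta$ whenever $p$ lies in a set $\mathcal P_0$ of positive measure.

Fix $p\in\mathcal P_0$. Each $\Lambda_a$ depends only on $\theta_a$, and the derivatives of these $k\ge2$ functions are equal. So $\Lambda=\lambda\theta+\delta$ for some $\lambda$ and $\delta\in\R^k$. We have $\lambda>0$ because $\Lambda_\theta$ is a product of two positive definite matrices.

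Put $\theta=-r\one$ and let $r\to\infty$. Then $y^F_a\sim e^{-r}\E_F\omega_a$ and $y^G_a\sim e^{-\lambda r+\delta_a}\E_G\omega_a$. Hence $\lambda=1$ and
\[
\Lambda_a(p,0)=\delta_a=\log(\E_F\omega_a/\E_G\omega_a).
\]
The right side is analytic in $p\in\mathcal P$. Its gradient equals that of $\Lambda_a(\cdot,0)$, and so is zero, at the density points of $\mathcal P_0$. It is therefore constant.

Let $\mu=M\delta$, and replace $G$ by the law of $(\beta,\gamma+\mu)$ under $G$. Now $y^F(p,\theta)=y^G(p,\theta)$ for all $\theta$ and all $p\in\mathcal P_0$. We must show that $F=G$.

\paragraph{The law of $\omega$.} Let $\zeta$ be an independent standard exponential variable. The outside share equals $\E\exp(-\sum_ae^{\theta_a}\zeta\omega_a)$, so it determines the law of $\zeta\omega$. The characteristic function of $\log\zeta$ is a value of the gamma function and never vanishes. Deconvolving $\log(\zeta\omega)=\log\omega+(\log\zeta)\one$ shows that $\omega$ has the same law under $F$ and $G$ for each $p\in\mathcal P_0$.

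\paragraph{Conditioning on $\beta$.} Let $\mathcal P_C$ be the set of $p_C$ whose section $\{p_A:(p_C,p_A)\in\mathcal P_0\}$ has positive measure. This set has positive measure. Fix $p_C\in\mathcal P_C$, $\nu>0$ and $z\in(0,\infty)^A$. The moment
\[
\E\Big[e^{-\nu\omega_c}\prod_{a\in A}\omega_a^{z_a}\Big]=\E\big[e^{-\nu\omega_c+z\cdot\gamma_A}\,e^{\beta\,z\cdot p_A}\big]
\]
is the Laplace transform, at $z\cdot p_A$, of the measure $\E[e^{-\nu\omega_c+z\cdot\gamma_A};\,\beta\in\cdot\,]$. The transforms under $F$ and $G$ are analytic on $(0,\infty)$ and agree on a set of positive measure. So the two measures are equal.

Letting $\nu$ and $z$ tend to zero shows that $\beta$ has the same law under $F$ and $G$. Next take $\nu=1$, rational $z$, and $p_C$ in a countable dense subset of $\mathcal P_C$. For almost every value $b$ of $\beta$, the functions
\[
(r,z)\longmapsto\E\Big[\exp\Big(-\sum_{j\in C}r_je^{\gamma_j}+z\cdot\gamma_A\Big)\,\Big|\,\beta=b\Big]
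\]
under $F$ and $G$ agree at all the points $r=(e^{bp_j})_{j\in C}$ and $z$ so obtained.

When $b\ne0$, the closure of this set of points has positive measure in the positive orthant. Both functions are analytic on that orthant, so they coincide. They are the joint Laplace transforms of $((e^{\gamma_j})_{j\in C},\gamma_A)$, so the conditional laws of $\gamma$ agree. Since $\beta\ne0$ almost surely, $F=G$. Undoing the translation gives the theorem. \hfill$\square$

\section{Proof of Posterior Consistency}

This appendix proves Theorem~\ref{thm:post}. Let $\hat s_t$ be the vector of sample shares, $\Pi$ the prior on $G$, and $\Pi_\xi$ the prior on one market's shocks. The posterior is proportional to $\prod_t\ell_t(G)\,d\Pi(G)$, where
\[
\ell_t(G)=\int\exp\big\{-N\,\mathrm{KL}\big(\hat s_t\,\|\,\sigma^G(p_t,\xi)\big)\big\}\,d\Pi_\xi(\xi)\le1
\]
and KL is the Kullback--Leibler divergence over the $J+1$ alternatives.

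Let $L_C$ be the subspace of vectors that are constant on $C$. The measure $\Pi_\xi$ is a finite mixture, with positive weights, of bounded positive continuous densities on the subspaces $L_C$. Put
\[
k(\xi)=K(\xi)+1,\qquad k^\delta(\xi)=\min\{\dim L_C:\operatorname{dist}(\xi,L_C)\le\delta\}.
\]
Then $k^\delta(\xi)\uparrow k(\xi)$ as $\delta\downarrow0$.

The set of distributions on $\mathcal B$ is weakly compact. Bounded tastes imply that $|\xi^G_j(p,s)-\log(s_j/s_0)|$ is bounded for bounded $p$. Also, $S$ is positive definite and continuous in $(G,p,\xi)$. On compact sets of prices and interior shares, $\xi^G(p,s)$ is therefore jointly continuous, and it is Lipschitz in $s$ with a constant $\bar L$ that does not depend on $G$. Finally, $\E|\hat s_t-s_t|^2\le1/N$.

\paragraph{Upper bound.} Fix $\delta>0$. Choose $r>0$ such that $2\bar Lr\le\delta$ and the Lipschitz bound holds within $2r$ of all true shares. Suppose that $|\hat s_t-s_t|\le r$. By Pinsker's inequality, the integrand of $\ell_t(G)$ is at most $\exp(-N|\hat s_t-\sigma^G(p_t,\xi)|^2/2)$.

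Shocks with $|\hat s_t-\sigma^G(p_t,\xi)|>r$ contribute at most $e^{-Nr^2/2}$. All other shocks lie within $\delta$ of $\xi^G_t$, so only subspaces of dimension at least $k^\delta(\xi_t^G)$ contain them. For these shocks, the integrand is at most $\exp\{-N|\xi-\xi^G(p_t,\hat s_t)|^2/(2\bar L^2)\}$. A subspace $L_C$ thus contributes $O(N^{-\dim L_C/2})$.

The fraction of markets with $|\hat s_t-s_t|>r$ is $o_P(1)$, and in those markets $\ell_t\le1$. Hence, uniformly in $G$,
\begin{equation}\label{eq:upper}
\sum_t\log\ell_t(G)\le-\frac{\log N}{2}\sum_tk^\delta(\xi^G_t)+o_P(T\log N).
\end{equation}

\paragraph{Lower bound.} Let $\mathcal N$ be the set of $G$ with $|\sigma^G-\sigma^F|\le N^{-1/2}$ on a fixed compact neighborhood of the support of $(p_t,\xi_t)$. For $G\in\mathcal N$, restrict the integral to the $\xi\in L_{C_t}$ within $N^{-1/2}$ of $\xi_t$. This set has prior mass at least a constant times $N^{-k(\xi_t)/2}$. On it, shares are bounded away from zero, and bounding KL by the chi-square divergence gives $\mathrm{KL}=O(|\hat s_t-s_t|^2+1/N)$. So, uniformly over $G\in\mathcal N$,
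\begin{equation}\label{eq:lower}
\sum_t\log\ell_t(G)\ge-\frac{\log N}{2}\sum_tk(\xi_t)-O_P(T).
\end{equation}

We next bound $\Pi(\mathcal N)$. As a function of $(\beta,\gamma)$, the integrand of \eqref{eq:ml} is holomorphic and bounded on a fixed complex neighborhood of $\mathcal B$, uniformly over bounded $(p,\xi)$. On $\mathcal B$ it is therefore within $1/N$ of a polynomial of degree $O(\log N)$. By Carath\'eodory's theorem, some distribution on $\mathcal B$ with $n=O((\log N)^{J+1})$ atoms matches the moments of $F$ up to that degree.

Moving its atoms by $O(1/N)$, and its weights by $O(1/N)$ in total, changes shares by $O(1/N)$. For large $N$ such distributions lie in $\mathcal N$, and they have prior mass $\exp\{-O(n\log N)\}$. Thus
\begin{equation}\label{eq:prior}
-\log\Pi(\mathcal N)=O\big((\log N)^{J+2}\big)=o(T\log N).
\end{equation}

\paragraph{Comparison of the bounds.} Fix $G\notin\mathcal E$. By Theorem~\ref{thm:main}(a), $k(\xi^G_t)\ge k(\xi_t)$ almost surely. By Theorem~\ref{thm:taste}, the inequality is almost surely strict where the rank condition holds. By monotone convergence, there is a $\delta>0$ with
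\[
\Delta=\E\,k^{2\delta}(\xi^G_t)-\E\,k(\xi_t)>0 .
\]
Choose a weak neighborhood $\mathcal U_G$ of $G$ such that $|\xi^{G'}-\xi^G|\le\delta$ on the support of $(p_t,s_t)$ for all $G'\in\mathcal U_G$. For these $G'$ we have $k^\delta(\xi^{G'}_t)\ge k^{2\delta}(\xi^G_t)$. By \eqref{eq:upper}, \eqref{eq:lower}, \eqref{eq:prior} and the law of large numbers, the posterior mass of $\mathcal U_G$ is at most
\[
\exp\big\{-(\Delta/2-o_P(1))\,T\log N\big\}.
\]
The complement of an open set containing $\mathcal E$ is compact, so finitely many of these neighborhoods cover it. Its posterior mass therefore tends to zero in probability.

Elasticities and share counterfactuals, as functions of observed prices and shares, are the same for all $G\in\mathcal E$. They are continuous in $G$, uniformly on compact sets. This gives the last claim. \hfill$\square$

\end{document}
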